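\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\ord{\mathrm{ord}}
\def\K{{\mathcal K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[The optimality of Zarhin's trick]
{The optimality of Zarhin's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and notation}

Our purpose is to prove that Zarhin's trick cannot be improved.
The trick says that if $A$ is an abelian variety of dimension $g$ over
a field, with dual $A^t$, then $(A\times A^t)^4$ has a principal
polarization \cite{Ztrick}. The same holds for polarized abelian
schemes (see Chap.~IX of \cite{MB}). It places $A$ inside a
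principally polarized abelian variety of dimension $8g$, and it is the
standard way to remove polarization hypotheses from finiteness theorems.

Some enlargement of $A$ is known to be necessary. Howe \cite{Howe} and
Silverberg and Zarhin \cite{SZinertia}, \cite{SZpol} constructed isogeny
classes with no principal polarization, and \cite{Bor} gives a
self-dual complex abelian variety with no principal polarization.
We know of no earlier proof that the dimension $8g$, or even the
exponent $4$, is needed. We show that no construction that works in
families can get by with dimension less than $8g$. This remains true if
the construction may use auxiliary abelian varieties of any kind, may
pass to an unramified cover of bounded degree, and is only asked to
produce a polarization of bounded degree.

Fix $g\ge 2$. For a positive integer $d$, let
$d_1=\dots=d_{g-1}=1$ and $d_g=d$. Let $L$ be the orthogonal sum of
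the planes $L_i=\Z e_i+\Z f_i$ ($1\le i\le g$) under the alternating
form $\omega$ with $\omega(e_i,f_i)=d_i$. Put
$$V=L\otimes\Q,\qquad \Gamma_d=\Sp(L,\omega).$$
If $\Gamma$ is a torsion-free subgroup of finite index in $\Gamma_d$,
let $S_\Gamma$ be the quotient of Siegel space by $\Gamma$. It is a
smooth quasi-projective variety \cite{BB}, and it carries the universal
family $A_\Gamma$ of abelian varieties with a polarization of type
$(1,\dots,1,d)$. A {\em family} is a holomorphic family of abelian
varieties, for example an abelian scheme. It is {\em isotrivial} if it
becomes constant on a finite unramified cover of the base.

Our main theorem is the following.

\begin{thm}[Optimality Theorem]
\label{main}
Suppose $g\ge 2$ and $N\ge 1$. There is a positive integer $d$ such that
the following hold whenever $\Gamma$ is a torsion-free subgroup of index
at most $N$ in $\Gamma_d$, and $X$ is a family over $S_\Gamma$ of
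relative dimension $n$ with a polarization of degree at most $N$.
\begin{enumerate}
\item[(i)] If $X$ is not isotrivial, then $n\ge 4g$.
\item[(ii)] If $A_\Gamma$ is isomorphic to an abelian subfamily of $X$,
then $n\ge 8g$.
\end{enumerate}
Both bounds are attained by principally polarized families.
\end{thm}

The kernel of $\Gamma_d\to\GL(L/3L)$ is torsion-free of index at most
$3^{4g^2}$. Taking $N=3^{4g^2}$, we obtain a $d$ for which the complex
moduli stack of abelian varieties of type $(1,\dots,1,d)$ has a
non-constant morphism to ${\mathcal A}_n$ if and only if $n\ge 4g$.

We also prove two results on individual abelian varieties. The first
shows that the exponent $4$ is needed even over $\bar\Q$, where every
isogeny class contains a principally polarized variety.

\begin{thm}[Product Theorem]
\label{product}
Suppose $A$ is a complex abelian variety of dimension $g\ge2$ with
$\End(A)=\Z$ and with a polarization of type $(1,\dots,1,d)$, where
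$4\mid d$. Suppose $r,s\ge 0$ are not both zero. Then
$A^r\times(A^t)^s$ has a principal polarization if and only if $r=s$
and $4\mid r$. For all such $g$ and $d$ there is such an $A$ defined
over $\bar\Q$.
\end{thm}

\begin{thm}[Twist Theorem]
\label{twist}
Suppose $h$ is a positive multiple of $24$ that is not divisible by $9$.
There is an abelian variety $A$ over $\Q$ of dimension $h-1$ with the
following property. If $k\ge1$ and $X$ is a principally polarized
abelian variety over $\Q$ that is $\Q$-isogenous to $A^k$, then
$4\mid k$. If in addition $X$ has an abelian subvariety
$\Q$-isomorphic to $A$, then $k\ge 8$.
\end{thm}

The variety in Theorem \ref{twist} is a twist of a power of an elliptic
curve. The use of such twists, and of the lattices between a root
lattice and its weight lattice, comes from \cite{Howe} and \cite{SZpol}.
We prove no lower bound for an $X$ over a single field that is not
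isogenous to a power of $A$.

The proof of the Optimality Theorem begins by identifying the monodromy
representation, a familiar first step in classifying maps between
moduli spaces (see for example \cite{Farb}). This reduces it to the
next result, whose proof occupies \S\ref{latticeproof}.

\begin{thm}[Lattice Theorem]
\label{lattice}
For every positive integer $C$ there is a positive integer $d$ with the
following property. Suppose $W$ is a $\Q$-vector space of dimension
$k\ge1$ with a positive definite symmetric bilinear form $\beta$, and
$M$ and $M'$ are lattices in $W$ such that $(M,\beta)$ and
$(M',d\beta)$ are integral of determinant at most $C$. Then:
\begin{enumerate}
\item[(i)] $4\mid k$;
\item[(ii)] if $\beta(v,v)\in\Z$ for some primitive vector $v$ of $M'$,
then $k\ge8$.
\end{enumerate}
\end{thm}

We write $M^\#$ for the dual of a lattice $M$ with respect to a given
non-degenerate form. If $M$ is integral, its determinant is $[M^\#:M]$.
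A vector of $M$ is primitive if it does not lie in $pM$ for any
prime $p$.

\section{Proof of the Lattice Theorem}
\label{latticeproof}

For each squarefree integer $a\ne1$ with $|a|\le C$, choose a prime
$\ell_a>2C$ modulo which $a$ is not a square. Let $\Sigma$ be the set of
these primes. It is non-empty, since $a=-1$ occurs. Put
$$d=\bigl((2C)!\bigr)^5\prod_{\ell\in\Sigma}\ell .$$
Write $B=d\beta$, and let $D\le C$ be the determinant of $(M',B)$.

Suppose $\ell\in\Sigma$. There is a homomorphism from the Witt group of
$\Q_\ell$ to that of $\F_\ell$ that sends $\langle u\rangle$ to
$\langle \bar u\rangle$ and $\langle \ell u\rangle$ to $0$, for all
$u\in\Z_\ell^*$ (see \S1 of Chap.~IV in \cite{MH}). We compute the image
of $B$ in two ways. The lattice $(M'\otimes\Z_\ell,B)$ is unimodular, so
the image is the class of $(M'/\ell M',B)$. The lattice
$(M\otimes\Z_\ell,\beta)$ is unimodular and $\ord_\ell(d)=1$, so the image
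is $0$. Thus $(M'/\ell M',B)$ is hyperbolic. Therefore $k$ is even and
$(-1)^{k/2}D$ is a square modulo $\ell$.

The squarefree part $a$ of $(-1)^{k/2}D$ satisfies $|a|\le C$ and is a
square modulo every prime in $\Sigma$. Hence $a=1$. It follows that
$4\mid k$ and that $D$ is a square. This proves (i).

Now let $v$ be as in (ii), so that $d\mid B(v,v)$, and assume that $k=4$.
We claim that $B$ is isotropic over $\Q_p$ for every prime $p$. If
$p\nmid 2D$, this holds because $M'\otimes\Z_p$ is unimodular of rank
at least $3$. Suppose $p\mid 2D$, and let $c=\ord_p(D)$. There exists
$w\in M'$ with
$$\ord_p B(v,w)\le c .$$
(Otherwise $v/p^{c+1}$ would give an element of order $p^{c+1}$ in the
group $(M')^\#/M'$, which has order $D$.) Write
$$B(v,w)^2-B(v,v)B(w,w)=B(v,w)^2(1-\epsilon).$$
Since $(2D)^5$ divides $d$,
$$\ord_p(\epsilon)\ge 5\,\ord_p(2D)-2c\ge 3 .$$
Thus $1-\epsilon$ is a non-zero square in $\Q_p$. So $v$ and $w$ span a
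hyperbolic plane over $\Q_p$, which proves the claim.

A quaternary form over $\Q$ of square determinant is a multiple of the
norm form of a quaternion algebra. Since $B$ is definite, the algebra
is ramified at $\infty$. By Hilbert reciprocity it is ramified at some
prime $p$, and then $B$ is anisotropic over $\Q_p$. This contradiction
shows that $k\ne4$, and (ii) follows from (i).

\section{Lemmas for the Optimality Theorem}

In Lemmas \ref{rigid}--\ref{bounded}, $d$ is arbitrary, $\Gamma$ is a
torsion-free subgroup of finite index in $\Gamma_d$, and $X$ is a family
over $S_\Gamma$ of relative dimension $n$ with a polarization of degree
$\Delta$. Let $H$ be the first integral homology group of a fiber, and
let $H_\Q=H\otimes\Q$. The Riemann form $\psi$ on $H$ has determinant
$\Delta$, and monodromy gives a homomorphism
$$\rho:\Gamma\to\Sp(H,\psi).$$

We use the following three theorems.
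\begin{enumerate}
\item[(a)] (Bass, Milnor and Serre; Theorem 16.2 of \cite{BMS}.)
Since $g\ge2$, every finite-dimensional representation over $\Q$ of an
arithmetic subgroup of $\Sp(V)$ agrees, on a subgroup of finite index,
with a representation of the algebraic group $\Sp(V)$ defined over $\Q$.
\item[(b)] (Monodromy theorem; Theorem 6.1 of \cite{Schmid}.)
If the monodromy $T$ of a polarized family of abelian varieties over a
punctured disc is unipotent, then $(T-1)^2=0$.
\item[(c)] (Theorem of the fixed part; 7.22 and 7.23 of \cite{Schmid}.)
The flat global sections of a polarized variation of Hodge structure
on a smooth quasi-projective variety form a constant sub-variation of
Hodge structure.
\end{enumerate}

\begin{lem}
\label{rigid}
There exist a representation $r:\Sp(V)\to\GL(H_\Q)$ defined over $\Q$,
and a subgroup $\Gamma'$ of index at most $3^{4n^2}$ in $\Gamma$, such
that $\rho=r$ on $\Gamma'$.
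\end{lem}

\begin{proof}
By (a) there is an $r$ that agrees with $\rho$ on a normal subgroup
$\Gamma_1$ of finite index in $\Gamma$. For $\gamma\in\Gamma$, let
$\sigma(\gamma)=r(\gamma)^{-1}\rho(\gamma)$. If $\delta\in\Gamma_1$, then
$$\rho(\gamma)r(\delta)\rho(\gamma)^{-1}
=r(\gamma\delta\gamma^{-1})
=r(\gamma)r(\delta)r(\gamma)^{-1}.$$
Thus $\sigma(\gamma)$ commutes with $r(\Gamma_1)$. Since $\Gamma_1$ is
Zariski dense in $\Sp(V)$, it commutes with the whole image of $r$.
Therefore $\sigma$ is a homomorphism. It is trivial on $\Gamma_1$, so its
image is a finite subgroup of $\GL_{2n}(\Q)$. By Minkowski's lemma such a
subgroup embeds in $\GL_{2n}(\F_3)$. Take $\Gamma'=\ker(\sigma)$.
\end{proof}

Fix $r$ and $\Gamma'$, and fix a positive integer $m$ such that
$\gamma^m\in\Gamma'$ for every $\gamma\in\Gamma_d$. Let $H_0$ be the space
of invariants of $r$, and let
$$W=\Hom_{\Sp(V)}(V,H_\Q)=\Hom_{\Gamma'}(V,H_\Q).$$
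Evaluation identifies $V\otimes W$ with a subspace of $H_\Q$.

\begin{lem}
\label{decomp}
There is an orthogonal decomposition $H_\Q=(V\otimes W)\oplus H_0$.
The restriction of $\psi$ to $V\otimes W$ is $\omega\otimes b$, where $b$
is a positive definite symmetric bilinear form on $W$. If $W=0$, then
$X$ is isotrivial.
\end{lem}

\begin{proof}
Embed $\SL_2$ diagonally in $\Sp(V)$, using the bases $e_i,f_i$. Let
$u\in\SL_2(\Z)$ fix each $e_i$ and send $f_i$ to $f_i+e_i$. Giving all the
planes $L_i\otimes\R$ the same complex structure defines an
$\SL_2(\R)$-equivariant holomorphic map from the upper half plane to
Siegel space. Dividing by $u^m$, we obtain a map from a punctured disc to
$S_\Gamma$, along which $X$ has unipotent monodromy $r(u^m)$. By (b),
$(r(u^m)-1)^2=0$. So the restriction of $r$ to $\SL_2$ is a sum of
trivial and standard representations.

Use the maximal torus of $\Sp(V)$ that is diagonal in the basis
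$e_i,f_i$, and let $\varepsilon_i$ be the weight of $e_i$. We have shown
that every weight $\sum a_i\varepsilon_i$ of $r$ satisfies
$|\sum a_i|\le1$. The Weyl group contains all sign changes, so
$\sum|a_i|\le1$. Thus every irreducible constituent of $r$ is trivial or
is $V$, which gives the decomposition. The form $\psi$ is
$\Sp(V)$-invariant, by Zariski density. Therefore the decomposition is
orthogonal, and $\psi=\omega\otimes b$ on $V\otimes W$ with $b$ symmetric.

Now apply (c) over $S_{\Gamma'}$. At any point, $W$ is a Hodge
substructure of $\Hom(V,H_\Q)$, and $V\otimes W\to H_\Q$ is an injective
morphism of Hodge structures. Both $V$ and $H_\Q$ have types $(-1,0)$ and
$(0,-1)$, so $W$ has type $(0,0)$. In other words, each $w\in W$ commutes
with the complex structures $J$. For non-zero $x\in V\otimes\R$ and
$w\in W$,
$$\psi\bigl(J(x\otimes w),x\otimes w\bigr)=\omega(Jx,x)\,b(w,w).$$
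The Riemann relations for $\psi$ and $\omega$ give $b(w,w)>0$.

If $W=0$, then $\rho$ is trivial on $\Gamma'$, and $X$ is constant over
$S_{\Gamma'}$ by (c).
\end{proof}

The lattice $H$ need not respect the decomposition in Lemma
\ref{decomp}. The next lemma gives the control that we need, with a
bound that does not involve $d$.

\begin{lem}
\label{bounded}
For $1\le i\le g$, let
$$M_i=\{w\in W : e_i\otimes w\in H\}.$$
Then $(M_i,md_ib)$ is an integral lattice in $W$ of determinant at most
$(\Delta m^2)^{\dim W}$.
\end{lem}

\begin{proof}
The group $\SL(L_i)$, acting trivially on the other planes, lies in
$\Gamma_d$. Let $t,t'\in\SL(L_i)$ be given by
$$te_i=e_i,\quad tf_i=f_i+e_i,\qquad t'e_i=e_i+f_i,\quad t'f_i=f_i.$$
Then $r(t^m)$ and $r(t'^m)$ preserve $H$. Write $z\in H$ in the form
$$z=\sum_j\bigl(e_j\otimes x_j(z)+f_j\otimes y_j(z)\bigr)+z_0,
\qquad z_0\in H_0.$$
We have $(r(t^m)-1)z=e_i\otimes my_i(z)$, so
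\begin{equation}
\label{coord}
my_i(z)\in M_i\quad\text{for all } z\in H.
\end{equation}

If $w,w'\in M_i$, then
$f_i\otimes mw'=(r(t'^m)-1)(e_i\otimes w')\in H$. Thus
$$md_ib(w,w')=\psi(e_i\otimes w,f_i\otimes mw')\in\Z,$$
so $M_i$ is integral.

Suppose $w\in M_i^\#$, the dual being taken with respect to $md_ib$.
By (\ref{coord}), for all $z\in H$,
$$\psi(e_i\otimes m^2w,z)=md_ib\bigl(w,my_i(z)\bigr)\in\Z.$$
So $e_i\otimes m^2w\in H^\#$. Since $\Delta H^\#\subseteq H$, we obtain
$\Delta m^2w\in M_i$. Therefore $\Delta m^2$ kills $M_i^\#/M_i$, and the
bound follows.
\end{proof}

The last lemma is a variant of Zarhin's argument in \cite{Ztrick}.

\begin{lem}
\label{four}
Suppose $A$ is an abelian variety over a field of characteristic zero,
or a family over a connected complex manifold, and $\lambda$ is a
polarization on $A$. Then there is an isogeny $A^4\to X$ over the same
base such that $X$ has a principal polarization.
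\end{lem}

\begin{proof}
Let $(\delta_1,\dots,\delta_g)$ be the type of $\lambda$, with
$\delta_{i-1}\mid\delta_i$ and $\delta_0=1$. By the four squares theorem
and quaternion multiplication, there are integral $4\times4$ matrices
$\beta_i$ with
$$\beta_i^T\beta_i=\beta_i\beta_i^T=(\delta_i/\delta_{i-1})I.$$
Let $\alpha_i=\beta_1\cdots\beta_i$ and $\K=\ker(\lambda)$. Then
$$G=\sum_i\alpha_i\bigl(\K[\delta_i]^4\bigr)\subseteq\K^4$$
is a finite \'etale subgroup defined over the base. It suffices to show
that on each geometric fiber $G$ is isotropic for the Weil pairing and
has order $(\#\K^4)^{1/2}$. Indeed, the product polarization then descends
uniquely to a principal polarization on $A^4/G$ (see \S23 of
\cite{Mumford}).

On a geometric fiber, $\K$ is an orthogonal sum of groups
$\K_j\cong(\Z/\delta_j\Z)^2$. If $i\ge j$, then $\K_j[\delta_i]=\K_j$ and
$\alpha_i(\K_j^4)\subseteq\alpha_j(\K_j^4)$. If $i<j$, then
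$\K_j[\delta_i]=(\delta_j/\delta_i)\K_j$ and
$$(\delta_j/\delta_i)\alpha_i=\alpha_j(\beta_{i+1}\cdots\beta_j)^T.$$
Therefore $G=\bigoplus_j\alpha_j(\K_j^4)$. Since
$\alpha_j^T\alpha_j=\delta_jI$, the $j$-th summand is isotropic. Since
$\delta_j\Z^4\subseteq\alpha_j\Z^4$ and $|\det\alpha_j|=\delta_j^2$, it has
order $\delta_j^4$, as required.
\end{proof}

\section{Proof of the Optimality Theorem}

Put
$$N_1=3^{256g^2}N,\qquad m=N_1!,\qquad C=(Nm^2)^7,$$
and let $d$ be the integer that the Lattice Theorem attaches to $C$.
It depends only on $g$ and $N$.

Let $\Gamma$ and $X$ be as in the statement. Both (i) and (ii) hold if
$n\ge8g$, so assume from now on that $n<8g$. The group $\Gamma'$ of Lemma
\ref{rigid} then has index at most $N_1$ in $\Gamma_d$. Thus
$\gamma^m\in\Gamma'$ for all $\gamma\in\Gamma_d$. Let $k=\dim W$. By Lemma
\ref{decomp},
\begin{equation}
\label{dims}
kg\le n<8g .
\end{equation}
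Let $\beta=mb$. Since $g\ge2$, we have $d_1=1$ and $d_g=d$. By Lemma
\ref{bounded} and (\ref{dims}), the lattices $(M_1,\beta)$ and
$(M_g,d\beta)$ are integral of determinant at most $C$.

Suppose $X$ is not isotrivial. Then $k\ge1$ by Lemma \ref{decomp}, so
$4\mid k$ by the Lattice Theorem. Now (\ref{dims}) gives $n\ge4g$.

Suppose $A_\Gamma$ is an abelian subfamily of $X$. On homology we obtain a
$\Gamma$-equivariant injection $L\to H$ with torsion-free cokernel. It
has the form $x\mapsto x\otimes v$ with $v\in W$ non-zero. Then
$v\in M_1\cap M_g$, and $\beta(v,v)\in\Z$ because $v\in M_1$. Since $e_g$ is
primitive in $L$ and the cokernel is torsion-free, $e_g\otimes v$ is
primitive in $H$. Thus $v$ is primitive in $M_g$. The Lattice Theorem
gives $k\ge8$, contradicting (\ref{dims}). This proves (ii).

The bound in (i) is attained by applying Lemma \ref{four} to $A_\Gamma$,
and the bound in (ii) is attained by $(A_\Gamma\times A_\Gamma^t)^4$.

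\section{Proof of the Product Theorem}

If $r=s$ and $4\mid r$, then $A^r\times(A^t)^s$ is a power of
$(A\times A^t)^4$, so it has a principal polarization.

Conversely, suppose $X=A^r\times(A^t)^s$ has a principal polarization,
and let $k=r+s$. Identify $H_1(A,\Z)$ with $L$. The given polarization on
$A$ identifies $H_1(A^t,\Z)$ with $L^\#\subset V$. Therefore
$$H_1(X,\Z)=(L\otimes\Z^r)\oplus(L^\#\otimes\Z^s)
=\bigoplus_{i=1}^gL_i\otimes M_i\subset V\otimes\Q^k,$$
where $M_i=\Z^k$ for $i<g$, and $M_g=\Z^r\oplus d^{-1}\Z^s$. Since
$\End(A)=\Z$, the Riemann form on $X$ is $\omega\otimes b$ with $b$ a
positive definite symmetric form on $\Q^k$. The sum over $i$ is
orthogonal, so $(\Z^k,b)$ and $(M_g,db)$ are both unimodular. The
determinant of the second lattice is $d^{k-2s}$. Hence $r=s$.

Since $db$ is integral on $d^{-1}\Z^s$, the values of $b$ on
$0\oplus\Z^s$ are divisible by $d$, and so by $4$. It follows that the
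lattice
$$2\Z^s\oplus\Z^s,\quad\text{with the form } b/2,$$
is even. It has index $2^s$ in $\Z^{2s}$, so it is unimodular. (This is
Construction A of coding theory; see Chap.~7 of \cite{CS}.) The rank of a
positive definite even unimodular lattice is divisible by $8$ (see
Chap.~V of \cite{SerreCours}). Therefore $4\mid s$.

For the last assertion, take a Jacobian of dimension $g$ over $\bar\Q$
whose endomorphism ring is $\Z$ (see \cite{Zjac}). Let $A$ be the source
of an isogeny onto it with cyclic kernel of order $d$. The pull-back of
the principal polarization has type $(1,\dots,1,d)$.

\section{Proof of the Twist Theorem}

Let $U\subset\Q^h$ be the space of vectors with coordinate sum zero. It
is an absolutely simple module for the symmetric group ${\mathfrak S}_h$,
and it carries the standard form $\langle\ ,\ \rangle$. Let $R=U\cap\Z^h$
be the root lattice and $P=R^\#$ the weight lattice. The group $P/R$ is
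cyclic of order $h$, generated by a vector $\varpi$ with
$\langle\varpi,\varpi\rangle=1-1/h$. There are roots with inner product
$-1$, so every root is primitive in $P$.

Let $E$ be the elliptic curve $y^2+y=x^3-x$. For every prime $\ell$, the
Galois group of $\Q(E[\ell])/\Q$ is $\GL_2(\F_\ell)$ (see 5.5.6 of
\cite{SerreEll}). In particular $\End(E_\C)=\Z$. Choose a Galois extension
$F/\Q$ with group ${\mathfrak S}_h$ that is linearly disjoint from
$\Q(E[2])$. Let $A$ be the twist of $E\otimes P\cong E^{h-1}$ by the
resulting action of $\Gal(\bar\Q/\Q)$ on $P$. Then
$T_\ell(A)=T_\ell(E)\otimes P$, with the diagonal Galois action.

A common quotient of ${\mathfrak S}_h$ and $\GL_2(\F_\ell)$ has order at
most $2$. Thus the image of $\Gal(\bar\Q/F)$ in $\GL_2(\F_\ell)$ contains
$\SL_2(\F_\ell)$ if $\ell$ is odd. The same holds for $\ell=2$, by the
choice of $F$. By Nakayama's Lemma, $\Gal(\bar\Q/F)$ spans
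$\End_{\Z_\ell}(T_\ell(E))$. Therefore:
\begin{equation}
\label{span}
\begin{gathered}
\text{the $\Z_\ell$-span of the Galois action on $T_\ell(E)\otimes P$}\\
\text{contains $\End_{\Z_\ell}(T_\ell(E))\otimes1$ and
$1\otimes{\mathfrak S}_h$.}
\end{gathered}
\end{equation}

Let $X$ be as in the statement, let $T=H_1(E(\C),\Z)$, and let $W=\Q^k$.
A $\Q$-isogeny $A^k\to X$ identifies $H_1(X(\C),\Z)$ with a lattice in
$T\otimes U\otimes W$ whose completions are Galois stable. By
(\ref{span}), this lattice is $T\otimes Y$ for some
${\mathfrak S}_h$-stable lattice $Y\subset U\otimes W$.

Since $\End(E_\C)=\Z$, the Riemann form on $X$ is the tensor product of
the Riemann form on $E$ with a positive definite symmetric form $\phi$ on
$U\otimes W$. The polarization is defined over $\Q$, so $\phi$ is
${\mathfrak S}_h$-invariant. Thus $\phi=\langle\ ,\ \rangle\otimes b$ with $b$
a positive definite symmetric form on $W$. The polarization is principal,
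so $Y^\#=Y$.

Let $M=\{w\in W: R\otimes w\subseteq Y\}$. Suppose $y\in Y$ and $\alpha$ is
a root, with reflection $s_\alpha\in{\mathfrak S}_h$. Write
$\langle\alpha,y\rangle\in W$ for the contraction. Then
$$\alpha\otimes\langle\alpha,y\rangle=y-s_\alpha y\in Y.$$
Since ${\mathfrak S}_h$ is transitive on the roots,
$\langle\alpha,y\rangle\in M$. Therefore
$$R\otimes M\subseteq Y\subseteq P\otimes M .$$
The first inclusion shows that $b$ is integral on $M$. The dual of the
second is $R\otimes M^\#\subseteq Y$, which gives $M^\#\subseteq M$. Thus
$(M,b)$ is unimodular.

The map $w\mapsto\varpi\otimes w$ identifies $M/hM$ with
$(P\otimes M)/(R\otimes M)$, and $\phi$ induces the pairing $-b/h$ on it,
with values in $\Q/\Z$. Since $Y^\#=Y$, the subgroup $Y/(R\otimes M)$ is
its own orthogonal complement. Taking $3$-primary parts and using
$\ord_3(h)=1$, we see that $(M/3M,b)$ is hyperbolic. So $k$ is even and
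$(-1)^{k/2}$ is a square modulo $3$. Hence $4\mid k$.

Now suppose $A$ is an abelian subvariety of $X$ over $\Q$. By
(\ref{span}), the induced map on homology is $x\mapsto x\otimes v$ for
some $v\in W$. Thus $P\otimes v\subseteq Y$, with torsion-free quotient.
Since the roots are primitive in $P$, the vector $v$ is primitive in $M$.
Further,
$$(1-1/h)\,b(v,v)=\phi(\varpi\otimes v,\varpi\otimes v)\in\Z,$$
so $8\mid b(v,v)$. If $k=4$, then $M$ is isometric to the standard lattice
$\Z^4$. But a sum of four squares is divisible by $8$ only when all four
squares are even. This contradicts the primitivity of $v$, so $k\ge8$.

The values $k=4$ and $k=8$ both occur, by Lemma \ref{four} and Zarhin's
trick, respectively.

\begin{thebibliography}{99}

\bibitem{BB}
W.~L.~Baily and A.~Borel,
{\em Compactification of arithmetic quotients of bounded symmetric
domains}, Ann.\ of Math.\ {\bf 84} (1966), 442--528.

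\bibitem{BMS}
H.~Bass, J.~Milnor and J.-P.~Serre,
{\em Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$
and $\Sp_{2n}$ $(n\ge2)$}, Publ.\ Math.\ IHES {\bf 33} (1967), 59--137.

\bibitem{Bor}
A.~Bor\'owka and P.~Bor\'owka,
{\em A note on dual abelian varieties}, arXiv:2311.02718.

\bibitem{CS}
J.~H.~Conway and N.~J.~A.~Sloane,
{\em Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{Farb}
B.~Farb,
{\em Global rigidity of the period mapping},
J.\ Topol.\ Anal.\ {\bf 16} (2024).

\bibitem{Howe}
E.~W.~Howe,
{\em Isogeny classes of abelian varieties with no principal
polarizations}, in Moduli of abelian varieties,
Progr.\ Math.\ {\bf 195}, Birkh\"auser, 2001, 203--216.

\bibitem{MH}
J.~Milnor and D.~Husemoller,
{\em Symmetric bilinear forms}, Springer, 1973.

\bibitem{MB}
L.~Moret-Bailly,
{\em Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque {\bf 129} (1985).

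\bibitem{Mumford}
D.~Mumford,
{\em Abelian varieties}, 2nd ed., Oxford University Press, 1974.

\bibitem{Schmid}
W.~Schmid,
{\em Variation of Hodge structure: the singularities of the period
mapping}, Invent.\ Math.\ {\bf 22} (1973), 211--319.

\bibitem{SerreEll}
J.-P.~Serre,
{\em Propri\'et\'es galoisiennes des points d'ordre fini des courbes
elliptiques}, Invent.\ Math.\ {\bf 15} (1972), 259--331.

\bibitem{SerreCours}
J.-P.~Serre,
{\em A course in arithmetic}, Springer, 1973.

\bibitem{SZinertia}
A.~Silverberg and Yu.~G.~Zarhin,
{\em Polarizations on abelian varieties and self-dual $\ell$-adic
representations of inertia groups},
Compositio Math.\ {\bf 126} (2001), 25--45.

\bibitem{SZpol}
A.~Silverberg and Yu.~G.~Zarhin,
{\em Polarizations on abelian varieties},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 133} (2002), 223--233.

\bibitem{Ztrick}
Yu.~G.~Zarhin,
{\em A finiteness theorem for unpolarized Abelian varieties over number
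fields with prescribed places of bad reduction},
Invent.\ Math.\ {\bf 79} (1985), 309--321.

\bibitem{Zjac}
Yu.~G.~Zarhin,
{\em Hyperelliptic Jacobians without complex multiplication},
Math.\ Res.\ Lett.\ {\bf 7} (2000), 123--132.

\end{thebibliography}

\end{document}
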